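\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Area}{Area}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Minimal area in higher genus]
  {Minimal Hyperbolic Area of Teichm\"uller Curves in Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Earle and Gardiner asked for the least hyperbolic area \(m_g\) of a
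Teichm\"uller curve generated by a holomorphic quadratic differential
in genus \(g\).  Su and Zhong recently showed that \(m_2=3\pi/5\), with
a unique minimizer.  We prove that \(m_g=\pi/3\) for every \(g\geq3\),
with the possible exception of \(g=8\).  The number of minimizers grows
faster than any power of \(g\), and the minimum is attained by the
square of a one-form whenever \(g\) is odd or sufficiently large.  The
proof realizes the modular group as the Veech group of covers of the
pillowcase branched over torsion points.  In genus eight we show only
that the minimum is one of fourteen explicit values.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{half-translation surface} \((X,q)\) consists of a closed Riemann
surface \(X\) and a nonzero holomorphic quadratic differential \(q\) on
it.  Off the zeros of \(q\) there are \emph{natural coordinates} \(z\),
with \(q=\mathrm dz^2\), and these are unique up to
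\(z\mapsto\pm z+c\).  We call \(q\) a \emph{square} if \(q=\omega^2\)
for a holomorphic one-form \(\omega\).  The group \(\GL_2^+(\R)\) acts
on half-translation surfaces through their natural coordinates.

Consider the orientation-preserving homeomorphisms of \(X\) that permute
the zeros of \(q\) and are affine in natural coordinates.  Their
derivatives, taken up to sign, form the \emph{projective Veech group}
\(\Gamma(X,q)<\PSL_2(\R)\).  This group is discrete and never cocompact
\cite{Veech,EG}.  When it is a lattice, \((X,q)\) is a \emph{Veech
surface}, and \(\Gamma(X,q)\backslash\Hh\) is immersed in the moduli
space \(\mathcal M_g\) as a \emph{Teichm\"uller curve}.  We measure its
area in the metric of curvature \(-1\), and for \(g\geq2\) we put
\[
  m_g:=\inf\bigl\{\Area(\Gamma(X,q)\backslash\Hh):
  (X,q)\text{ is a Veech surface of genus }g\bigr\}.
\]

Earle and Gardiner \cite[p.~166]{EG} posed the problem of finding
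\(m_g\) for each \(g\).  Su and Zhong \cite[Theorem~1.1]{SZ} solved it
for \(g=2\): the answer is \(3\pi/5\), and the only extremal
\(\GL_2^+(\R)\)-orbit is that of the double pentagon.  Their main step
is to show that the modular group is not a Veech group in genus two.

We solve the problem in all remaining genera but one.

\begin{theorem}\label{thm:main}
  Let \(g\geq3\) and \(g\neq8\).  Then
  \[
    m_g=\frac{\pi}{3},
  \]
  and the infimum is attained.  A Veech surface of genus \(g\) attains
  it if and only if its projective Veech group is conjugate in
  \(\PSL_2(\R)\) to \(\PSL_2(\Z)\).
\end{theorem}

The inequality \(m_g\geq\pi/3\) is classical, so the substance of the
theorem is the following existence statement.

\begin{theorem}\label{thm:modular}
  For every \(g\geq3\) with \(g\neq8\) there is a half-translation
  surface \((X,q)\) of genus \(g\) with \(\Gamma(X,q)=\PSL_2(\Z)\).
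\end{theorem}

We also study the equality case.  Unlike in genus two, it is far from
unique.

\begin{theorem}\label{thm:equality}
  Let \(\nu_g\) be the number of \(\GL_2^+(\R)\)-orbits of Veech
  surfaces of genus \(g\) whose Teichm\"uller curve has area \(\pi/3\).
  \begin{enumerate}
    \renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
    \item There is a constant \(c>0\) such that
    \(\nu_g\geq\exp(c\,g^{1/3})\) for all sufficiently large \(g\).
    \item If \(g\geq3\) is odd, or if \(g\geq1091\), then one of these
    orbits consists of squares.
  \end{enumerate}
\end{theorem}

The threshold in (ii) has not been optimized.  We do not determine
\(m_8\).  Proposition~\ref{prop:eight} shows that
\(\pi/3\leq m_8\leq15\pi/17\) and lists the possible values.

\begin{remark}\label{rem:history}
The closest earlier work on higher genus is that of Forni, Matheus and
Zorich \cite{FMZ}, who computed the Veech groups of cyclic covers of the
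pillowcase branched at its four corners.  Their cover
\(M_N(1,1,1,N-3)\), with \(N\geq4\) and \(3\nmid N\), has genus \(N-1\)
and projective Veech group \(\PSL_2(\Z)\).  Thus the cases
\(g\equiv0,1\pmod3\) of Theorem~\ref{thm:modular} follow from
\cite{FMZ}.  The new part of that theorem is the class
\(g\equiv2\pmod3\), to which the exceptional genus two belongs.  Earlier
surfaces with the full modular group include the Eierlegende
Wollmilchsau in genus three \cite{Forni,HS08}, the Forni--Matheus
surface in genus four \cite{FM}, and Herrlich's characteristic origamis
\cite{Herrlich}.  Abelian covers branched at the four corners were
studied by Wright \cite{Wright}.  Branching over torsion points is an
established way of controlling Veech groups; see
\cite{Schmoll,HS07,EM}.  Finally, \(\nu_g\) is finite by a theorem of
Smillie and Weiss \cite{SW}.
\end{remark}

The modular group acts on the pillowcase and preserves the set of
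torsion points of each given order.  An abelian cover whose local
monodromy is constant on each of these sets inherits the action.  The
torsion sets of orders \(6,8,12,16,24,\ldots\) have
\(12,24,48,96,192,\ldots\) points.  By binary expansion, we can
therefore add any multiple of twelve branch points, and each example
generates a full arithmetic progression of genera.  Ten such
progressions cover every genus \(g\geq3\) except \(g=8\) and
\(g\equiv14\pmod{18}\).  For the last class we use a non-Galois triple
cover branched over the points of order three.  Its invariance under the
modular group comes from a fixed-point argument on a set with four
elements.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} recalls the lattices of small covolume and
introduces the torsion sets.  Section~\ref{sec:covers} constructs the
invariant covers.  Theorems~\ref{thm:main} and~\ref{thm:modular} are
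proved in Section~\ref{sec:modular}, and Theorem~\ref{thm:equality} in
Section~\ref{sec:equality}.  Section~\ref{sec:eight} discusses genus
eight.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices of small covolume}

We write \(\Delta(a,b,\infty)\) for the Fuchsian group of signature
\((0;a,b;1)\).  It is unique up to conjugacy, and
\(\Delta(2,3,\infty)\) is the modular group.  The next lemma is
standard; compare \cite[Lemma~4.2]{SZ}.

\begin{lemma}\label{lem:small}
  A nonuniform lattice in \(\PSL_2(\R)\) of covolume less than \(\pi\)
  is conjugate to some \(\Delta(a,b,\infty)\), and its covolume is then
  \(2\pi(1-1/a-1/b)\).  In particular, every nonuniform lattice has
  covolume at least \(\pi/3\), with equality exactly for the conjugates
  of \(\PSL_2(\Z)\).
\end{lemma}

\begin{proof}
  Let the signature be \((h;e_1,\ldots,e_r;s)\), with \(s\geq1\) cusps.
  By Gauss--Bonnet, the hypothesis reads
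  \[
    0<2h-2+s+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)<\frac12.
  \]
  Each term of the sum lies in \([1/2,1)\).  Hence the integer
  \(2h-2+s\) is negative, which forces \(h=0\) and \(s=1\), and then
  \(r=2\).  The least positive value of \(1-1/a-1/b\) is \(1/6\), and it
  occurs only for \(\{a,b\}=\{2,3\}\).
\end{proof}

\begin{corollary}\label{cor:maximal}
  A discrete subgroup of \(\PSL_2(\R)\) that contains \(\PSL_2(\Z)\) is
  equal to \(\PSL_2(\Z)\).
\end{corollary}

\begin{proof}
  Such a group is a lattice with parabolic elements, so it is
  nonuniform.  If it contains \(\PSL_2(\Z)\) with index \(d\), its
  covolume is \(\pi/(3d)\).  Lemma~\ref{lem:small} gives \(d=1\).
\end{proof}

\subsection{The pillowcase and its torsion sets}

Let \(E=\C/(\Z+i\Z)\), and let \(P=E/\{\pm1\}\) be the
\emph{pillowcase}.  It is a Riemann sphere, and \(\mathrm dz^2\)
descends to a meromorphic quadratic differential \(q_P\) on \(P\).  This
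differential has no zeros and has simple poles at the four branch values
of \(E\to P\).

A matrix \(A\in\SL_2(\Z)\) acts linearly on \(E\) and induces an
orientation-preserving homeomorphism \(f_A\) of \(P\).  In natural
coordinates \(f_A\) is affine with derivative \(\pm A\).  Since
\(f_{-I}\) is the identity, we obtain an action of \(\PSL_2(\Z)\) on
\(P\).

For \(n\geq1\), let \(O_n\subset P\) be the image of the set of points
of exact order \(n\) in \(E\).  The sets \(O_n\) are pairwise disjoint,
and each is preserved by every \(f_A\).  The poles of \(q_P\) are the
points of \(O_1\cup O_2\).  We have \(|O_1|=1\), \(|O_2|=3\), and
\begin{equation}\label{eq:size}
  |O_n|=\frac{n^2}{2}\prod_{\substack{\ell\mid n\\ \ell\text{ prime}}}
  \Bigl(1-\frac1{\ell^2}\Bigr)\qquad(n\geq3).
\end{equation}
In particular, \(|O_3|=4\) and \(|O_4|=6\).  A subset of \(P\) is called
\emph{admissible} if it is a finite, possibly empty, union of sets
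\(O_n\) with \(n\geq5\).

\begin{lemma}\label{lem:binary}
  For every \(k\geq0\) there is an admissible set \(B_k\) with exactly
  \(12k\) points.  It can be formed from the sets \(O_n\) with
  \(n=3\cdot2^{t+1}\) or \(n=2^{t+3}\), where \(t\geq0\).
\end{lemma}

\begin{proof}
  Formula \eqref{eq:size} gives
  \[
    |O_{3\cdot2^{t+1}}|=12\cdot2^{2t},\qquad
    |O_{2^{t+3}}|=12\cdot2^{2t+1}.
  \]
  Take the union prescribed by the binary digits of \(k\).
\end{proof}

\section{Invariant covers of the pillowcase}\label{sec:covers}

All covers in this paper are finite and connected, and may be branched.
A cover \(p:X\to P\) is \emph{invariant} if every \(f_A\) lifts, that
is, if for every \(A\in\SL_2(\Z)\) there is a homeomorphism \(F\) of
\(X\) with \(p\circ F=f_A\circ p\).

\subsection{The Veech group of an invariant cover}

\begin{lemma}\label{lem:veech}
  Let \(p:X\to P\) be an invariant cover of genus at least two.  Suppose
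  that \(p\) has local degree at least two at every point above
  \(O_1\cup O_2\).  Then \(q=p^*q_P\) is holomorphic, and
  \(\Gamma(X,q)=\PSL_2(\Z)\).
\end{lemma}

\begin{proof}
  At a point of local degree \(e\), the order of \(q\) is \(e-2\) if the
  point lies above a pole of \(q_P\), and \(2e-2\) otherwise.  Hence
  \(q\) is holomorphic.

  Let \(F\) be a lift of \(f_A\).  It preserves local degrees and the
  set \(p^{-1}(O_1\cup O_2)\), so it permutes the zeros of \(q\).
  Outside a finite set, natural coordinates of \(q_P\) pull back to
  natural coordinates of \(q\), and there \(F\) is affine with
  derivative \(\pm A\).  If a point of this finite set is not a zero of
  \(q\), then \(F\) is affine on a punctured disk around it, and by
  continuity on the whole disk.  Thus
  \(\PSL_2(\Z)\subseteq\Gamma(X,q)\).  Since \(\Gamma(X,q)\) is
  discrete, Corollary~\ref{cor:maximal} gives equality.
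\end{proof}

\subsection{Abelian covers}

\begin{proposition}\label{prop:abelian}
  Let \(G\) be a finite abelian group, and let \(a_1,a_2,\ldots\) be
  elements that generate \(G\), all but finitely many of them zero.
  Suppose that \(a_1\neq0\), \(a_2\neq0\), and
  \begin{equation}\label{eq:sum}
    \sum_{n\geq1}|O_n|\,a_n=0.
  \end{equation}
  Let \(e_n\) be the order of \(a_n\), and define \(g\) by
  \begin{equation}\label{eq:genus}
    2g-2=|G|\Bigl(-2+\sum_{n\geq1}|O_n|\Bigl(1-\frac1{e_n}\Bigr)\Bigr).
  \end{equation}
  Assume that \(g\geq2\).  Then there is a cover \(p:X\to P\) of degree
  \(|G|\) and genus \(g\), branched exactly over the sets \(O_n\) with
  \(a_n\neq0\), such that \(q=p^*q_P\) is holomorphic and
  \(\Gamma(X,q)=\PSL_2(\Z)\).

  Moreover, \(q\) is a square if some homomorphism \(\chi:G\to\Z/2\)
  satisfies \(\chi(a_1)=\chi(a_2)=1\) and \(\chi(a_n)=0\) for all
  \(n\geq3\).
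\end{proposition}

\begin{proof}
  Let \(P^\circ\) be the complement in \(P\) of the sets \(O_n\) with
  \(a_n\neq0\).  The group \(H_1(P^\circ,\Z)\) is generated by small
  positively oriented loops around the punctures, and the only relation
  is that their sum vanishes.  By \eqref{eq:sum}, there is a surjection
  \[
    \mu:H_1(P^\circ,\Z)\longrightarrow G
  \]
  that sends the loop around each point of \(O_n\) to \(a_n\).  Let
  \(p:X\to P\) be the completion of the corresponding Galois cover.  Its
  local degree above \(O_n\) is \(e_n\), so its genus is \(g\) by
  Riemann--Hurwitz.

  Each \(f_A\) preserves the orientation and every \(O_n\).  Therefore
  \(\mu\circ(f_A)_*=\mu\).  It follows that \(f_A\) lifts to
  \(p^{-1}(P^\circ)\), and the lift extends over the punctures.  Since
  \(e_1,e_2\geq2\), Lemma~\ref{lem:veech} applies.

  If \(\chi\) exists, then \(\chi\circ\mu\) defines the double cover of
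  \(P\) branched exactly over \(O_1\cup O_2\), which is \(E\to P\).
  Hence \(p\) factors through \(E\), and \(q\) is the square of the
  pullback of \(\mathrm dz\).
\end{proof}

\subsection{A non-Galois triple cover}

\begin{proposition}\label{prop:triple}
  There is an invariant cover \(\rho:C\to P\) of degree three that is
  simply branched over the four points of \(O_3\) and unbranched
  elsewhere.  The surface \(C\) is a sphere.
\end{proposition}

\begin{proof}
  Let \(\mathcal C\) be the set of topological isomorphism classes of
  triple covers of \(P\) with the stated branching.  The group
  \(\PSL_2(\Z)\) acts on \(\mathcal C\) by
  \([\rho]\mapsto[f_A\circ\rho]\), and \(A\) fixes \([\rho]\) precisely
  when \(f_A\) lifts through \(\rho\).  The classes of
  \[
    S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
    U=\begin{pmatrix}0&-1\\1&1\end{pmatrix}
  \]
  have orders two and three and generate \(\PSL_2(\Z)\).  It suffices to
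  find an element of \(\mathcal C\) fixed by both.

  \medskip
  \noindent\textit{Step 1: a symmetric system of loops.}

  The map \(f_S\) is induced by \(z\mapsto iz\).  It is a nontrivial
  holomorphic involution of the sphere \(P\), and its two fixed points
  are the images of \(0\) and \((1+i)/2\).  Neither lies in \(O_3\).  We
  can thus choose a coordinate \(x\) on \(P\) such that
  \[
    f_S(x)=-x,\qquad O_3=\{\pm x_1,\pm x_2\}\subset\C\setminus\{0\}.
  \]
  In the plane with coordinate \(x^2\), join \(0\) to \(x_1^2\) and to
  \(x_2^2\) by simple arcs that meet only at \(0\).  Their lifts are
  four arcs from \(0\) to the points of \(O_3\), and \(f_S\) shifts
  their cyclic order at \(0\) by two places.  The loops that follow
  these arcs and circle their endpoints give a presentation
  \[
    \pi_1(P\setminus O_3,0)
    =\langle\gamma_1,\gamma_2,\gamma_3,\gamma_4\mid
      \gamma_1\gamma_2\gamma_3\gamma_4=1\rangle,
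    \qquad (f_S)_*\gamma_j=\gamma_{j+2},
  \]
  with indices modulo four.

  \medskip
  \noindent\textit{Step 2: the element \(U\) has a fixed point.}

  Monodromy identifies \(\mathcal C\) with the set of quadruples
  \((t_1,t_2,t_3,t_4)\) of transpositions in \(\mathfrak S_3\) that are
  not all equal and have product one, modulo simultaneous conjugation.
  A product of three transpositions in \(\mathfrak S_3\) is again a
  transposition.  So there are \(27\) quadruples with product one, and
  \(24\) of them are nonconstant.  Each of these generates
  \(\mathfrak S_3\), whose center is trivial.  Hence
  \(|\mathcal C|=24/6=4\).  A permutation of four elements whose cube is
  the identity has a fixed point, so \(U\) fixes an element of
  \(\mathcal C\).

  \medskip
  \noindent\textit{Step 3: the element \(S\) acts trivially.}

  By Step~1, \(S\) sends the class of \((t_1,t_2,t_3,t_4)\) to that of
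  \((t_3,t_4,t_1,t_2)\).  Put \(\kappa=t_1t_2\).  This is an even
  permutation, and
  \[
    t_2=t_1\kappa,\qquad t_4=t_3\kappa^{-1}.
  \]
  Choose a transposition \(\sigma\) with \(\sigma t_1\sigma=t_3\).  Take
  \(\sigma=t_1\) if \(t_1=t_3\), and the third transposition otherwise.
  Conjugation by \(\sigma\) inverts every even element of
  \(\mathfrak S_3\), so
  \[
    \sigma t_2\sigma=t_3\kappa^{-1}=t_4.
  \]
  As \(\sigma\) is an involution, conjugation by \(\sigma\) exchanges
  \(t_1\) with \(t_3\) and \(t_2\) with \(t_4\).  The two quadruples
  therefore define the same class.

  \medskip
  The class found in Step~2 is thus fixed by all of \(\PSL_2(\Z)\).  We
  give \(C\) the complex structure pulled back from \(P\).  By
  Riemann--Hurwitz, \(2g(C)-2=-6+4\), so \(C\) has genus zero.
\end{proof}

The differential \(\rho^*q_P\) has twelve poles.  A further double cover
removes them.

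\begin{proposition}\label{prop:fourteen}
  Let \(k\geq0\), and let \(B\) be an admissible set with \(12k\)
  points.  There is a cover \(p:X\to P\) of degree six and genus
  \(14+18k\), branched exactly over \(O_1\cup O_2\cup O_3\cup O_4\cup B\),
  such that \(q=p^*q_P\) is holomorphic and \(\Gamma(X,q)=\PSL_2(\Z)\).
\end{proposition}

\begin{proof}
  Let \(\rho:C\to P\) be as in Proposition~\ref{prop:triple}, and put
  \[
    W=\rho^{-1}(O_1\cup O_2\cup O_4\cup B).
  \]
  Since \(\rho\) is branched only over \(O_3\), we have
  \(|W|=3(10+12k)=30+36k\).  Let \(X\to C\) be the double cover of the
  sphere \(C\) branched over \(W\).  Its genus is \(|W|/2-1=14+18k\).
  Let \(p\) be the composite \(X\to C\to P\).

  Every \(f_A\) lifts to a homeomorphism of \(C\), which preserves
  \(W\).  A double cover of the sphere is determined by its branch set,
  so this homeomorphism lifts further to \(X\).  Hence \(p\) is
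  invariant.  Its local degree is two at every point above
  \(O_1\cup O_2\), and Lemma~\ref{lem:veech} applies.
\end{proof}

\section{Realization of the modular group}\label{sec:modular}

\begin{proposition}\label{prop:table}
  Let \(k\geq0\), and let \(B\) be an admissible set with \(12k\)
  points.  Choose a row of the following table, in which \(u,v\) is a
  basis of \((\Z/2)^2\), and assume \(k\geq1\) in the first row.  For
  \(n\geq5\), put \(a_n=b\) if \(O_n\subseteq B\), and \(a_n=0\)
  otherwise.
  \begin{center}
    \begin{tabular}{cccccccc}
      \toprule
      \(G\)&\(a_1\)&\(a_2\)&\(a_3\)&\(a_4\)&\(b\)&\(2g-2\)&\(g\)\\
      \midrule
      \((\Z/2)^2\)&\(u\)&\(u\)&\(0\)&\(0\)&\(v\)&\(24k\)&\(1+12k\)\\
      \(\Z/4\)&\(1\)&\(1\)&\(0\)&\(0\)&\(2\)&\(4+24k\)&\(3+12k\)\\
      \((\Z/2)^2\)&\(u\)&\(u\)&\(v\)&\(0\)&\(v\)&\(8+24k\)&\(5+12k\)\\
      \((\Z/2)^2\)&\(u\)&\(u\)&\(0\)&\(v\)&\(v\)&\(12+24k\)&\(7+12k\)\\
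      \(\Z/4\)&\(1\)&\(1\)&\(0\)&\(2\)&\(2\)&\(16+24k\)&\(9+12k\)\\
      \((\Z/2)^2\)&\(u\)&\(u\)&\(v\)&\(v\)&\(v\)&\(20+24k\)&\(11+12k\)\\
      \midrule
      \(\Z/2\)&\(1\)&\(1\)&\(0\)&\(1\)&\(1\)&\(6+12k\)&\(4+6k\)\\
      \(\Z/2\)&\(1\)&\(1\)&\(1\)&\(1\)&\(1\)&\(10+12k\)&\(6+6k\)\\
      \(\Z/6\)&\(2\)&\(2\)&\(4\)&\(3\)&\(3\)&\(38+36k\)&\(20+18k\)\\
      \(\Z/6\)&\(2\)&\(2\)&\(4\)&\(1\)&\(3\)&\(50+36k\)&\(26+18k\)\\
      \bottomrule
    \end{tabular}
  \end{center}
  These data satisfy the hypotheses of Proposition~\ref{prop:abelian},
  with the genus shown.  In the first six rows the resulting
  differential is a square.
\end{proposition}

\begin{proof}
  In each row the \(a_n\) generate \(G\), the elements \(a_1\) and
  \(a_2\) are nonzero, and \(b\) has order two.  Condition
  \eqref{eq:sum} therefore reduces to
  \[
    a_1+3a_2+4a_3+6a_4=0.
  \]
  For \((\Z/2)^2\) this holds because \(a_1=a_2\).  In the six cyclic
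  rows the left side equals \(4,16,10,14,42,30\), in order, and each of
  these vanishes in the relevant group.  Formula \eqref{eq:genus}
  becomes
  \[
    2g-2=|G|\Bigl(12-\frac1{e_1}-\frac3{e_2}-\frac4{e_3}-\frac6{e_4}
    +6k\Bigr),
  \]
  which gives the last two columns.  For the final assertion, let
  \(\chi\) be reduction modulo two when \(G=\Z/4\), and put
  \(\chi(u)=1\), \(\chi(v)=0\) when \(G=(\Z/2)^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
  By Lemma~\ref{lem:binary}, an admissible set with \(12k\) points
  exists for every \(k\geq0\).  The first six rows of
  Proposition~\ref{prop:table} give every odd \(g\geq3\).  The next two
  rows give every \(g\geq4\) with \(g\equiv0,4\pmod6\).

  There remain the genera \(g\equiv2\pmod6\), which are congruent to
  \(2\), \(8\) or \(14\) modulo \(18\).  The ninth row gives the first
  class from \(g=20\) on, and the tenth row gives the second class from
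  \(g=26\) on.  Proposition~\ref{prop:fourteen} gives the whole third
  class.  Only \(g=2\) and \(g=8\) are omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The projective Veech group of a Veech surface is a nonuniform lattice.
  By Lemma~\ref{lem:small}, its covolume is at least \(\pi/3\), with
  equality exactly when it is conjugate to \(\PSL_2(\Z)\).
  Theorem~\ref{thm:modular} shows that equality occurs.
\end{proof}

\section{The equality case}\label{sec:equality}

\subsection{The number of minimizers}

The constructions above allow any admissible set of the right size.  We
show that there are many such sets, and that few of them can give the
same orbit.

\begin{lemma}\label{lem:two-maps}
  Let \((X,q)\) be a half-translation surface, let \(x\) be a zero of
  \(q\), and let \(y\in P\).  There are at most two holomorphic maps
  \(p:X\to P\) with \(p^*q_P=q\) and \(p(x)=y\).
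\end{lemma}

\begin{proof}
  Fix a point \(z_0\in\C\) above \(y\).  On a small slit disk centered
  at \(x\), fix a branch \(\zeta\) of \(\int_x\sqrt q\).  After
  shrinking the disk, a given map \(p\) lifts there to a map into \(\C\)
  whose differential has square \(q\).  The lift thus has the form
  \(z_1\pm\zeta\), where \(z_1\) lies above \(y\).  Composing with a
  deck transformation \(z\mapsto\pm z+\lambda\) of \(\C\to P\), we may
  assume that \(z_1=z_0\).  By the identity theorem, the remaining sign
  determines \(p\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}\textup{(i)}]
  Let \(g\) be large.  Fix a row of Proposition~\ref{prop:table}, or the
  family of Proposition~\ref{prop:fourteen}, that contains the genus
  \(g\).  The corresponding parameter satisfies
  \((g-26)/18\leq k\leq g\).  Put \(M=\lfloor k^{1/3}\rfloor\).

  \medskip
  \noindent\textit{Step 1: many admissible sets.}

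  If \(n\geq5\) is odd, then \(9\mid n\) or \(n\) has a prime factor
  \(\ell\geq5\).  In the second case \(24\mid\ell^2-1\).  In both cases
  \eqref{eq:size} shows that \(12\) divides \(|O_n|\).  Let \(I\) be any
  set of odd integers in \([5,M]\).  Then
  \[
    \sum_{n\in I}|O_n|=12k_I\leq M^3\leq k
  \]
  for some integer \(k_I\).  The set \(B_{k-k_I}\) of
  Lemma~\ref{lem:binary} involves only even orders.  Hence
  \[
    B(I):=B_{k-k_I}\cup\bigcup_{n\in I}O_n
  \]
  is admissible, has \(12k\) points, and determines \(I\).  We obtain at
  least \(2^{(M-4)/2}\) covers \(p_I:X_I\to P\), all of genus \(g\) and
  of the same degree, with pairwise distinct branch sets.  Each surface
  \((X_I,q_I)\), where \(q_I=p_I^*q_P\), has projective Veech group
  \(\PSL_2(\Z)\).

  \medskip
  \noindent\textit{Step 2: surfaces in the same orbit are isomorphic.}

  Suppose that \((X_J,q_J)\cong A\cdot(X_I,q_I)\) with
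  \(A\in\GL_2^+(\R)\).  The two surfaces have equal flat area, so
  \(\det A=1\).  Comparing their Veech groups shows that \(A\)
  normalizes \(\PSL_2(\Z)\).  The normalizer of a lattice in
  \(\PSL_2(\R)\) is discrete, so \(A\in\SL_2(\Z)\) by
  Corollary~\ref{cor:maximal}.  Thus \(A\) stabilizes \((X_I,q_I)\), and
  the two surfaces are isomorphic.

  \medskip
  \noindent\textit{Step 3: each surface occurs only polynomially often.}

  Fix one of the surfaces, say \((X,q)\), and a zero \(x\) of \(q\).
  Every \(J\) with \((X_J,q_J)\cong(X,q)\) gives a holomorphic map
  \(p:X\to P\) with \(p^*q_P=q\).  Different \(J\) give different maps,
  since the branch sets differ.  The point \(p(x)\) is a branch value,
  so it lies in a set \(O_n\) with \(|O_n|\leq12k\).

  The product of \(1-\ell^{-2}\) over all primes is \(6/\pi^2>1/2\).
  Hence \(|O_n|>n^2/4\) for \(n\geq3\), and therefore \(n<7\sqrt k\).
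  This leaves at most \(84k^{3/2}\) possibilities for \(p(x)\).  By
  Lemma~\ref{lem:two-maps}, there are at most \(168k^{3/2}\) such sets
  \(J\).  Consequently
  \[
    \nu_g\geq\frac{2^{(M-4)/2}}{168\,k^{3/2}},
  \]
  and the assertion follows from \((g-26)/18\leq k\leq g\).
\end{proof}

\subsection{The square locus}

\begin{proof}[Proof of Theorem~\ref{thm:equality}\textup{(ii)}]
  For odd \(g\geq3\), use the first six rows of
  Proposition~\ref{prop:table}.  Now let \(g\geq1091\).  We apply
  Proposition~\ref{prop:abelian} with
  \[
    G=\Z/2\times\Z/3\times\Z/5,\qquad a_n=(\varepsilon_n,b_n,c_n),
  \]
  where \(\varepsilon_1=\varepsilon_2=1\) and \(\varepsilon_n=0\) for
  \(n\geq3\).  Projection to the first factor then shows that the
  resulting differential is a square.

  Set \(w_n=0,5,6,7\) according as \((b_n,c_n)\) has order
  \(1,3,5,15\).  Then \(30/e_n=15-2w_n\) for \(n=1,2\), and
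  \(30/e_n=30-4w_n\) for \(n\geq3\).  Formula \eqref{eq:genus} gives the
  genus of the cover as
  \begin{equation}\label{eq:thirty}
    1+w_1+3w_2+8w_3+2\sum_{n\geq4}|O_n|\,w_n.
  \end{equation}
  We choose the \(w_n\) so that this number is \(g\).

  \medskip
  \noindent\textit{Step 1: the residue modulo twelve.}

  For \((w_1,w_3)=(5,5),(7,5),(5,7)\), the number \(w_1+8w_3\) equals
  \(45,47,61\).  These values represent all classes modulo three.  The
  possible values \(0,15,18,21\) of \(3w_2\) represent all classes
  modulo four.  We can therefore arrange that
  \[
    g_0:=1+w_1+3w_2+8w_3\equiv g\pmod{12},\qquad g_0\leq83.
  \]

  \medskip
  \noindent\textit{Step 2: the residue modulo five.}

  Choose \(r\in\{3,4,5,6,7\}\) with \(g_0+144r\equiv g\pmod5\).  The
  sets \(O_5,O_7,O_9,O_{10}\) have \(12,24,36,36\) points.  Let \(L\) be
  \[
    \{5,7\},\quad\{5,9\},\quad\{7,9\},\quad\{5,7,9\},\quad\{5,9,10\}
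  \]
  for \(r=3,4,5,6,7\), respectively, so that
  \(\sum_{n\in L}|O_n|=12r\).  Put \(w_n=6\) for \(n\in L\).  These
  terms contribute \(144r\) to \eqref{eq:thirty}.

  \medskip
  \noindent\textit{Step 3: the remaining multiple of sixty.}

  Since \(g_0+144r\leq1091\leq g\), we have \(g-g_0-144r=60j\) for an
  integer \(j\geq0\).  Take the set \(B_{\lfloor j/2\rfloor}\) of
  Lemma~\ref{lem:binary}, and add \(O_4\) to it if \(j\) is odd.  The
  result has \(6j\) points and contains no \(O_n\) with \(n\in L\).  Put
  \(w_n=5\) for the sets \(O_n\) that it contains, and \(w_n=0\) for all
  \(n\) not yet considered.  Now \eqref{eq:thirty} equals \(g\).

  \medskip
  \noindent\textit{Step 4: the monodromy.}

  It remains to find elements \((b_n,c_n)\) of the prescribed orders
  that satisfy \eqref{eq:sum}.  In \(\Z/2\) that relation reads
  \(1+3=0\).  Apart from \(O_1\) and \(O_3\), every set in use has
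  cardinality divisible by three.  So the relation in \(\Z/3\) holds if
  we take \(b_1=1\) and \(b_3=-1\), as the values of \(w_1\) and \(w_3\)
  permit.  Choose the other \(b_n\), and the \(c_n\) with \(n\notin L\),
  in any way compatible with the \(w_n\).

  The set \(L\) has at least two elements, and \(|O_n|\) is prime to
  five for \(n\in L\).  Every element of \(\Z/5\) is a sum of two
  nonzero elements.  Hence we can choose nonzero \(c_n\), \(n\in L\), so
  that the relation holds in \(\Z/5\).  Finally, each of the three
  coordinates is nonzero for some \(n\), so the \(a_n\) generate \(G\).
\end{proof}

\section{Genus eight}\label{sec:eight}

None of the families above contains a surface of genus eight.  Known
results leave the following possibilities for \(m_8\).

\begin{proposition}\label{prop:eight}
  The infimum \(m_8\) is attained, and
  \[
    m_8=\frac{(n-2)\pi}{n}
  \]
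  for some integer \(n\) with \(3\leq n\leq17\) and \(n\neq4\).
\end{proposition}

\begin{proof}
  By \cite{Veech}, the double regular \(17\)-gon is a translation
  surface of genus eight with projective Veech group
  \(\Delta(2,17,\infty)\).  Thus \(m_8\leq15\pi/17\).  By
  Lemma~\ref{lem:small}, a Veech group of covolume at most \(15\pi/17\)
  is conjugate to \(\Delta(a,b,\infty)\) with \(a\leq b\) and
  \(1/a+1/b\geq19/34\).  The solutions are \((2,n)\) with
  \(3\leq n\leq17\), together with \((3,3)\) and \((3,4)\).  Their
  covolumes are \((n-2)\pi/n\), \(2\pi/3\) and \(5\pi/6\); the last two
  are the values for \(n=6\) and \(n=12\).  The list is finite, so the
  infimum is attained.

  The value \(\pi/2\) arises only from \(\Delta(2,4,\infty)\).  This
  group is not the projective Veech group of any closed half-translation
  surface, by \cite[Proposition~4.3]{SZ}, which extends
  \cite[Theorem~1]{HubertSchmidt} from translation surfaces.
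\end{proof}

We do not know whether \(\PSL_2(\Z)\) is a Veech group in genus eight.
If it is, then \(m_g=\pi/3\) for every \(g\geq3\).  If it is not, then
\(m_8\geq3\pi/5\), and two and eight are exactly the genera \(g\geq2\)
in which the bound \(\pi/3\) is not attained.

\end{document}
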